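# The sixth-order quantum diffusion equation in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matthes and Rott proved that the minimizing movement scheme for the sixth-order quantum diffusion equation on $\mathbb R^d$ converges to a weak solution when $d\le3$. We prove convergence in every dimension for data of finite energy, with third-order regularity and the energy–dissipation inequality. For $d\le4$ we allow any probability measure of finite second moment as initial datum. The earlier existence proofs rest on the dissipation of entropy. We show that this dissipation can be negative in high dimension, and we replace it by an elliptic estimate and a localized virial identity.

## 1. Introduction

### Setting

For $\lambda\ge0$, consider on $\mathbb R^d$ the equation
$$\partial_tu=\operatorname{div}\Big(u\nabla\Big[\tfrac12|\nabla^2\log u|^2+\tfrac1u\nabla^2:(u\nabla^2\log u)+\lambda^3|x|^2\Big]\Big).\tag{1.1}$$
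We use the framework of [MR]. Let $\mathcal P_2$ be the set of probability measures with finite second moment $m_2$, with the Wasserstein distance $W_2$. For a density $u=s^2$ with $0\le s\in H^2(\mathbb R^d)$, put
$$B=\frac{\nabla s\otimes\nabla s}{s},\qquad \ell=\nabla^2s-B,\qquad \mathcal E_\lambda(u)=2\int|\ell|^2+\lambda^3m_2(u).$$
Quotients are set to zero on $\{s=0\}$. On all other measures, $\mathcal E_\lambda=+\infty$. Define
$$\mathcal N[u,\varphi]=-\int\Big(8\nabla^2\varphi:\ell^2+(2s\nabla^2\Delta\varphi+4\nabla s\cdot\nabla^3\varphi):\ell\Big)+2\lambda^3\int u\,x\cdot\nabla\varphi .$$

A *weak solution* is a locally Hölder continuous curve $u:[0,\infty)\to\mathcal P_2$ with $\sqrt u\in L^2_{\rm loc}((0,\infty);H^2)$ and $\sqrt[4]u\in L^4_{\rm loc}((0,\infty);W^{1,4})$, such that
$$\int_0^\infty\!\!\int u\,\partial_t\varphi\,dx\,dt=\int_0^\infty\mathcal N[u,\varphi]\,dt\qquad\text{for all }\varphi\in C_c^\infty((0,\infty)\times\mathbb R^d).\tag{1.2}$$

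The minimizing movement scheme with step $\tau$ starts from $u^0=u_0$. It takes for $u^n$ any minimizer of
$$\mu\mapsto \frac1{2\tau}W_2^2(\mu,\nu)+\mathcal E_\lambda(\mu)\tag{1.3}$$
with $\nu=u^{n-1}$. Minimizers exist in every dimension [MR, §3.2]. Set $u_\tau(t)=u^n$ for $(n-1)\tau<t\le n\tau$.

### Previous results

On the torus, global weak solutions were constructed by Jüngel and Milišić [JMi] for $d=1$, and by Bukal, Jüngel and Matthes [BJM] for $d=2,3$. Matthes and Rott [MR, Theorem 1.1] treated $\mathbb R^d$ with $d\le3$. They showed that $u_\tau$ subconverges to a weak solution if $u_0\in\mathcal P_2$ has finite entropy. I know of no global existence theorem for general data when $d\ge4$. The fourth-order analogue of (1.1), in contrast, has an existence theory in all dimensions [GST, MSS].

The results on (1.1) all obtain compactness from the coercivity of the entropy dissipation, which for $\lambda=0$ is
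$$\mathcal K(u)=\int u\Big(|\nabla^3\log u|^2-2\operatorname{tr}\big[(\nabla^2\log u)^3\big]\Big).$$
Coercivity for $d\le3$ is proved in [BJM]. Guo, Yuan and Gao [GYG] proved $\mathcal K\ge0$ for $d\le4$. The inequality $\mathcal K\ge0$ is equivalent to convexity of the Fisher information along the heat flow. Its validity in all dimensions is recorded as open in [ZFGW].

### New results

Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and
$$\mathcal R(u)=|\nabla^3s|^2+\frac{|\nabla^2s|^3}{s}+\frac{|\nabla s|^6}{s^4}.$$
The last term equals $3^6|\nabla u^{1/6}|^6$. Integrals of $\mathcal R(u)$ are understood to be infinite unless $s\in H^3_{\rm loc}$.

**Theorem 1 (every dimension).** *Let $d\ge1$, $\lambda\ge0$, and let $u_0\in\mathcal P_2$ have finite energy. Every sequence $\tau\to0$ has a subsequence along which $u_\tau(t)\to u(t)$ in $L^1$ for all $t\geq 0$, and $\sqrt{u_\tau}\to\sqrt u$ in $L^2_{\rm loc}([0,\infty);H^2_{\rm loc})$. The limit is a weak solution of (1.1) with $u(0)=u_0$. For every $t>0$,*
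$$\mathcal E_\lambda(u(t))+\int_0^t|u'|^2\le\mathcal E_\lambda(u_0),\qquad \sup_{a\in\mathbb R^d}\int_0^t\!\!\int\langle x-a\rangle^{-3}\mathcal R(u)<\infty,\tag{1.4}$$
*where $|u'|$ is the metric derivative in $W_2$.*

**Theorem 2 (measure data).** *Let $d\le4$, $\lambda\ge0$, and let $u_0\in\mathcal P_2$ be arbitrary. Every sequence $\tau\to0$ has a subsequence along which $u_\tau(t)\to u(t)$ narrowly for all $t\geq0$, and $\sqrt{u_\tau}\to\sqrt u$ in $L^2_{\rm loc}((0,\infty);H^2(\mathbb R^d))$. The limit is a weak solution with $u(0)=u_0$. It is locally $\frac16$-Hölder continuous on $[0,\infty)$, and*
$$\mathcal E_\lambda(u(t))\le C(1+t^{-2/3}),\qquad \mathcal R(u)\in L^1_{\rm loc}((0,\infty);L^1(\mathbb R^d)),$$
*with $C=C(d,\lambda,m_2(u_0))$.*

For $d\le3$ the space $H^2$ is an algebra, so $u_\tau$ itself also converges in $L^2_{\rm loc}((0,\infty);H^2)$. Thus Theorem 2 contains [MR, Theorem 1.1].

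The entropy estimate used in earlier work is false in the generality of Theorem 1.

**Proposition 3.** *In every sufficiently large dimension there is a finite mixture of Gaussians $u$ with $\mathcal K(u)<0$. In particular, Fisher information need not be convex along the heat flow.*

Its replacement is the following estimate.

**Theorem 4.** *Let $\nu\in\mathcal P_2$ and $\tau>0$, let $u$ minimize (1.3), and put $S=\tau^{-1}W_2(u,\nu)+2\lambda^3m_2(u)^{1/2}$.*

*(a) In every dimension, $\ \sup_a\int\langle x-a\rangle^{-3}\mathcal R(u)\le C_d\,(1+\mathcal E_0(u)+S^2)$.*

*(b) If $d\le4$, then $\int\mathcal R(u)\le C_d\,S^{6/5}$.*

We do not treat data of infinite energy for $d\ge5$, uniqueness, or the long-time conjecture of [MR].

### Method

Let $\Phi$ be the variational derivative of $\mathcal E_0$, and let $Q=2\Delta s/s$ be the Bohm potential. Testing $\Phi$ against $-Q$ is coercive in every dimension, up to an error supported on $\{Q<0\}$. Testing against the negative part $Q_-$ removes this error. This controls third derivatives by $\Phi$.

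The scheme, however, controls only $\nabla\Phi$ in $L^2(u)$, and no Poincaré inequality is available for the weight $u$. We therefore insert a weight that suppresses the region where $|\Phi|$ is large, and treat that region by a virial identity.

We use systematic integration by parts in the spirit of [JMa, BJM], Kato's inequality, and the flow interchange idea of [MMS].

In §§2–4, $C$ and $c$ denote positive constants depending only on $d$.

## 2. Preliminaries

We use the following known facts, valid in all dimensions ([LV], [GST, §3], [MR, §3.1]). The functional $\mathcal E_\lambda$ is narrowly lower semicontinuous. For $0\le s\in H^2$, one has $\sqrt s\in W^{1,4}$, $B=4\nabla\sqrt s\otimes\nabla\sqrt s$, and
$$c\big(\|\nabla^2s\|_2^2+\|B\|_2^2\big)\le \mathcal E_0(s^2)\le C\|\nabla^2s\|_2^2.\tag{2.1}$$
Recall also that the weak derivatives of $s$ vanish a.e. on $\{s=0\}$.

**Lemma 5.** *(a) If $0\le s_j\to s$ in $H^2$, then $B_j\to B$ in $L^2$. The same holds for the local spaces.*

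*(b) If probability densities $u_j$ converge narrowly to $u$ with $\mathcal E_0(u_j)$ bounded, then $s_j\to s$ in $L^2$. If also $\int\omega\mathcal R(u_j)$ is bounded for a continuous weight $\omega>0$, then $s_j\to s$ in $H^2_{\rm loc}$ and $\int\omega\mathcal R(u)\le\liminf\int\omega\mathcal R(u_j)$.*

*Proof.* (a) Integrate the divergence of the $W^{1,1}$ field $|\nabla s|^2\nabla s/(s+\varepsilon)$ and let $\varepsilon\to0$. This gives
$$\|B\|_2^2=\int(\Delta s\operatorname{tr}B+2\nabla^2s:B).$$
Let $\tilde B$ be a weak subsequential limit of $B_j$. By a.e. convergence, $\tilde B=B$ on $\{s>0\}$. Since $\nabla^2s=0$ a.e. elsewhere, the identity gives $\|B_j\|_2\to\|B\|_2$. Hence $\tilde B=B$ and the convergence is strong. For the local statement, multiply $s_j$ by a nonnegative cutoff.

(b) The convergences follow from Rellich's theorem and tightness. For the inequality, use weak lower semicontinuity for $\nabla^3s$ and Fatou's lemma for the other two terms. ∎

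### Weighted calculus

Fix $0\le s\in H^2$ with $s\not\equiv0$, and choose a representative that is absolutely continuous on almost every coordinate line. Put $u=s^2$ and $\mathbb Ef=\int_{\{s>0\}}fu\,dx$.

Call a function on $\{s>0\}$ *ACL* if it is locally absolutely continuous on the intersection of $\{s>0\}$ with almost every coordinate line. The product and chain rules apply to such functions. Let $\mathsf H$ be the space of ACL functions $b$ with $b,\nabla b\in L^2(u)$. On $\{s>0\}$ set
$$p=\nabla\log u,\quad Y=\nabla p=\frac{2\ell}s,\quad \rho=|p|^2,\quad v=Yp,\quad Q=\operatorname{tr}Y+\frac\rho2=\frac{2\Delta s}s .$$
Then $\mathcal E_0=\frac12\mathbb E|Y|^2$, and $\mathbb E\rho^2\le C\mathcal E_0$ by (2.1).

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Let $C_b^\infty$ be the space of smooth functions that are bounded together with all their derivatives.

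Write $f_\varepsilon$ for the mollification of $f$ at scale $\varepsilon$ with the probability kernel proportional to $e^{-\langle x\rangle}$. This kernel is even and dominates each of its derivatives up to a constant. Hence
$$|\nabla^jf_\varepsilon|\le C_j\varepsilon^{-j}|f|_\varepsilon,\qquad \|s-s_\varepsilon\|_2+\varepsilon\|\nabla(s-s_\varepsilon)\|_2=O(\varepsilon^2).\tag{2.2}$$

**Lemma 6.** *(a) If $b$ is ACL and $b,\nabla b,bp\in L^1(u)$, then $\mathbb E[\partial_ib+p_ib]=0$.*

*(b) $C_b^\infty$ is dense in $\mathsf H$ and in $\mathsf H\cap L^3(u)$.*

*(c) If $a,b\in\mathsf H$ and $ap\in L^2(u)$, then*
$$\mathbb E[(\partial_ka+p_ka)\,\partial_ib]=\mathbb E[(\partial_ia+p_ia)\,\partial_kb].$$

*Proof.* (a) The function $\chi(s/\varepsilon)ub$ lies in $W^{1,1}(\mathbb R^d)$, so its derivatives have integral zero. The derivative of the cutoff contributes at most $C\,\mathbb E[|bp|1_{\{s\le2\varepsilon\}}]$, which tends to zero.

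(b) Results of this kind are known [RZ]; here is a short proof. By truncation we may assume that $b$ is bounded. The same cutoff shows that $sb\in H^1(\mathbb R^d)$, with gradient $s\nabla b+b\nabla s$.

Put $b^\varepsilon=(sb)_\varepsilon/s_\varepsilon$. By (2.2), $b^\varepsilon\in C_b^\infty$, $|b^\varepsilon|\le\|b\|_\infty$ and $|\nabla b^\varepsilon|=O(1/\varepsilon)$. Along a subsequence, $b^\varepsilon\to b$ a.e. on $\{s>0\}$. In $L^2(\mathbb R^d)$ we have
$$s_\varepsilon\nabla b^\varepsilon=\nabla(sb)_\varepsilon-b^\varepsilon\nabla s_\varepsilon\to s\nabla b,\qquad (s-s_\varepsilon)\nabla b^\varepsilon\to0 .$$

(c) For $b\in C_b^\infty$, both sides equal $-\mathbb E[a\,\partial_i\partial_kb]$ by (a). Now use (b). ∎

When $s\in H^3_{\rm loc}$, we also put
$$T=\nabla Y,\quad \xi=\nabla Q,\quad q=\nabla\operatorname{tr}Y=\xi-v,\quad (T:Y)_k=\sum_{i,j}T_{ijk}Y_{ij},$$
$$\Gamma=|T|^2+|Y|^3+\rho^3,\qquad \Gamma_0=|\xi|^2+\rho|Y|^2+\rho^3 .$$
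The chain rule and Young's inequality give $c\,\mathcal R(u)\le u\Gamma\le C\,\mathcal R(u)$.

Let $\delta V=\operatorname{div}V+p\cdot V$ be the weighted divergence, so that Lemma 6(a) gives $\mathbb E\,\delta V=0$. We have $\delta(fV)=f\,\delta V+\nabla f\cdot V$, and
$$\nabla\rho=2v,\qquad \delta p=Q+\tfrac\rho2,\qquad \delta Y=\xi,\qquad \delta v=\xi\cdot p+|Y|^2.\tag{2.3}$$

## 3. A pointwise inequality

Let $Q_-=\max(-Q,0)$ and $h(Q)=Q-d\,Q_-$, where $d$ is the dimension. For a parameter $\gamma>0$, define
$$\begin{aligned}
U&=\big(\tfrac12Q+\tfrac1{16}\rho\big)v+\big(\tfrac1{16}Q\rho+\tfrac1{72}\rho^2\big)p,\\
Z&=T:Y-Yq+|Y|v,\\
F_1&=|T|^2+p\cdot(T:Y)-\xi\cdot q+\delta(|Y|v),\\
F&=|\xi|^2-\tfrac12h(Q)|Y|^2+\delta U+\gamma F_1,\\
J&=h(Q)\xi+U+\gamma Z,\\
N&=\big(1+Qh(Q)+\tfrac1{32}\rho^2+\gamma|Y|^2\big)^{1/2}.
\end{aligned}$$
For smooth $u$ one has $F_1=\delta Z$, because the fourth derivatives cancel.

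**Lemma 7.** *There are $\gamma,\kappa>0$, depending only on $d$, such that*
$$F\ge\kappa\Gamma+\frac{|J-N\nabla N|^2}{4N^2}.\tag{3.1}$$

*Proof.* By (2.3),
$$\begin{aligned}
\delta(Qv)&=\xi\cdot v+Q\,\xi\cdot p+Q|Y|^2,\\
\delta(\rho v)&=2|v|^2+\rho\,\xi\cdot p+\rho|Y|^2,\\
\delta(Q\rho p)&=\rho\,\xi\cdot p+2Q\,v\cdot p+Q^2\rho+\tfrac12Q\rho^2,\\
\delta(\rho^2p)&=4\rho\,v\cdot p+Q\rho^2+\tfrac12\rho^3 .
\end{aligned}$$
With $\Xi=\xi+\frac14v+\frac14Qp+\frac1{16}\rho p$, these give
$$|\xi|^2-\tfrac12Q|Y|^2+\delta U=|\Xi|^2+\tfrac1{16}\big(|v|^2+\rho|Y|^2\big)+\tfrac7{288}\rho\,v\cdot p+\tfrac7{2304}\rho^3+\tfrac1{72}Q\rho^2.\tag{3.2}$$

On $\{Q<0\}$ we have
$$d\,|Y|^2\ge(\operatorname{tr}Y)^2=(Q_-+\rho/2)^2.\tag{3.3}$$
So the additional term $\frac d2Q_-|Y|^2$ in $F$ is at least $\frac18Q_-\rho^2$. Its sum with $\frac1{72}Q\rho^2$ is nonnegative.

Since $\delta(|Y|v)=|Y|^3+|Y|\,\xi\cdot p+v\cdot\nabla|Y|$, Young's inequality gives
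$$F_1\ge\tfrac12|T|^2+|Y|^3-C\Gamma_0.\tag{3.4}$$

Next, $N\nabla N=h(Q)\xi+\frac1{16}\rho v+\gamma\,T:Y$, so
$$J-N\nabla N=Q\big(\tfrac12v+\tfrac1{16}\rho p\big)+\tfrac1{72}\rho^2p+\gamma(|Y|v-Yq).$$
Since $N^2\ge Q^2+\rho^2/32+\gamma|Y|^2$, the Cauchy–Schwarz inequality yields
$$\frac{|J-N\nabla N|^2}{4N^2}\le\tfrac14\big|\tfrac12v+\tfrac1{16}\rho p\big|^2+\tfrac1{648}\rho^3+\tfrac\gamma4(|v|+|q|)^2 .$$
The last term is at most $C\gamma\Gamma_0$. Combining these estimates,
$$F-\frac{|J-N\nabla N|^2}{4N^2}\ge|\Xi|^2+\tfrac1{16}\rho|Y|^2+\tfrac5{576}\rho\,v\cdot p+\tfrac{43}{82944}\rho^3+\gamma\big(\tfrac12|T|^2+|Y|^3-C\Gamma_0\big).$$

Because $|v\cdot p|\le\rho|Y|$, the first four terms on the right sum to at least
$$|\Xi|^2+\rho\big(\tfrac14|Y|-\tfrac5{288}\rho\big)^2+\tfrac1{4608}\rho^3\ge c\,\Gamma_0 .$$
In the last step we used $|\Xi-\xi|^2\le C(\rho|Y|^2+\rho^3)$. Choosing $\gamma$ small proves (3.1). ∎

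Fix this $\gamma$. Then $N$ is comparable to $1+|Y|+\rho$, and
$$N^3\le C(1+\Gamma),\qquad |\xi|+|\nabla N|\le C\sqrt\Gamma,\qquad |J|\le CN\sqrt\Gamma .$$

Suppose $\mathbb E\Gamma<\infty$. Call $\theta\in\mathsf H$ an *admissible weight* if it is bounded and nonnegative and $N\nabla\theta\in L^2(u)$. For such $\theta$,
$$\mathbb E[\theta\,\delta U+\nabla\theta\cdot U]=0,\qquad \mathbb E[\theta F_1+\nabla\theta\cdot Z]=0.\tag{3.5}$$
Indeed, Lemma 6(a) applies to $\theta U$ and to $\theta|Y|v$. For the remaining terms, apply Lemma 6(c) with $a=\theta Y_{ij}$ and $b=Y_{jk}$, and sum over $i,j,k$.

## 4. The a priori estimate

Call $(u,\Phi)$ a *regular pair* if $u$ is a probability density with $s\in H^3$ and $\mathbb E\Gamma<\infty$, if $\Phi\in\mathsf H\cap L^3(u)$, and if
$$\mathbb E[\Phi\eta]=\mathbb E\big[\tfrac12|Y|^2\eta-\xi\cdot\nabla\eta\big]\qquad\text{for all }\eta\in\mathsf H\cap L^3(u).\tag{4.1}$$
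This notion is translation invariant. For a regular pair, $p$ and $|\Phi|^{1/2}$ lie in $L^6(u)$, $N$ lies in $L^3(u)$, and $T$ lies in $L^2(u)$. By Hölder's inequality, these bounds justify the test functions and integrations by parts below.

**Proposition 8.** *Let $(u,\Phi)$ be a regular pair. Put $\omega=\langle x\rangle^{-3}$ and $M=1+\mathcal E_0(u)+\mathbb E|\nabla\Phi|^2$.*

*(a) In every dimension, $\mathbb E[\omega\Gamma]\le CM$.*

*(b) If $d\le4$, then $\mathbb E\Gamma\le C(\mathbb E|\nabla\Phi|^2)^{3/5}$.*

*Proof of (a).* Write $A=|\Phi|$ and $G=1+\Gamma$, and note that $\mathbb EN^2\le CM$. Let $\theta$ be an admissible weight. Take $\eta=\theta h(Q)$ in (4.1), use $h'\ge1$, and add (3.5). This gives
$$\mathbb E[\theta F+\nabla\theta\cdot J]\le-\mathbb E[\theta h(Q)\Phi]\le C\,\mathbb E[\theta NA].\tag{4.2}$$

**Step 1: the region where $\Phi$ is moderate.** Take $\theta=N/(N+A)$. This weight is admissible, since
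$$\nabla\theta=\frac{A\nabla N-N\nabla A}{(N+A)^2}.$$
With $P=J-N\nabla N$, completing the square gives
$$\frac{A}{(N+A)^2}\nabla N\cdot J=\frac{A}{(N+A)^2}\big(N|\nabla N|^2+\nabla N\cdot P\big)\ge-\theta\,\frac{|P|^2}{4N^2}.$$
This is the loss that (3.1) allows. The term containing $\nabla A$ is bounded by $C\theta|\nabla\Phi|\sqrt\Gamma$, and $\theta NA\le N^2$. So (4.2) gives
$$\kappa\,\mathbb E[\theta\Gamma]\le C\,\mathbb E[\theta|\nabla\Phi|\sqrt\Gamma]+CM.$$
Therefore the function $L=|\nabla\Phi|+\sqrt{\theta G}$ satisfies
$$\mathbb EL^2\le CM.\tag{4.3}$$

**Step 2: cutoffs for the remaining region.** Put $\beta=\chi(A/N)$ and $\zeta=\sqrt A\,\beta$. Both vanish unless $A\ge N\ge1$. The gradient $\nabla\beta$ vanishes outside $\{N\le A\le2N\}$, and on that set $\theta\ge\frac13$. Hence
$$|\nabla\beta|+|\nabla\zeta|\le CA^{-1/2}L\,1_{\{A\ge N\}}.$$
Since $N/A\le2\theta$ on $\{A\ge N\}$, it follows that
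$$\sqrt{NG}\,(|\nabla\beta|+|\nabla\zeta|)\le CL^2,\qquad|\nabla(\Phi\zeta)|\le C\sqrt A\,L.\tag{4.4}$$

Testing (4.1) with $\beta\operatorname{sgn}\Phi$ gives $\mathbb E[A\beta]\le CM$. As $A\le2N$ wherever $\beta\ne1$, we obtain
$$\mathbb EA\le CM.\tag{4.5}$$

**Step 3: a localized virial identity.** Let $V=x/\langle x\rangle$. Then $|V|\le1$, the matrix $\nabla V$ is symmetric with $\nabla V\ge\omega I$, and $|\nabla^2V|+|\nabla^3V|\le C\langle x\rangle^{-2}$. The function $f=\delta V$ satisfies $|f|\le C\sqrt N$ and $|\nabla f|\le CN$, and
$$Y:\nabla^2f=V\cdot(T:Y)+2Y^2:\nabla V+O\big(\langle x\rangle^{-2}|Y|\sqrt N\big).$$

Test (4.1) with $\zeta f$. By Lemma 6(a) and $\xi=\delta Y$,
$$\begin{aligned}
\mathbb E[\Phi\zeta f]&=-\mathbb E[V\cdot\nabla(\Phi\zeta)],\\
\tfrac12\mathbb E[\zeta f|Y|^2]&=-\mathbb E\big[\zeta V\cdot(T:Y)+\tfrac12|Y|^2V\cdot\nabla\zeta\big],\\
-\mathbb E[\xi\cdot\nabla(\zeta f)]&=\mathbb E\big[\zeta\,Y:\nabla^2f+\nabla\zeta\cdot(Y\nabla f-f\xi)\big].
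\end{aligned}$$
The two terms $\zeta V\cdot(T:Y)$ cancel. In the last two lines, the coefficients of $\nabla\zeta$ are bounded by $C\sqrt{NG}$. So (4.4) gives
$$2\,\mathbb E[\omega\zeta|Y|^2]\le C\,\mathbb E\big[\sqrt A\,L+L^2\big]+C\,\mathbb E\big[\langle x\rangle^{-2}\zeta|Y|\sqrt N\big].$$
Since $\langle x\rangle^{-4}\le\omega$, the last term is at most $\mathbb E[\omega\zeta|Y|^2]+C\,\mathbb E[\sqrt A\,N]$. By (4.3) and (4.5),
$$\mathbb E[\omega\zeta|Y|^2]\le CM.\tag{4.6}$$

**Step 4: conclusion.** Let $X=\mathbb E[\omega G]$, which is finite. Test (4.1) with $\omega\zeta\operatorname{sgn}\Phi$. Using $|\nabla\omega|\le3\omega$ and (4.3)–(4.6), we get
$$\mathbb E[\omega A\zeta]\le CM+C\,\mathbb E[\omega\sqrt A\,|\xi|]\le CM+C\sqrt{MX}.$$
Wherever $\beta\neq1$ we have $A^{3/2}\le CN^2$. Hence $\mathbb E[\omega A^{3/2}]\le CM+C\sqrt{MX}$ as well.

Finally, (4.2) with the weight $\omega$, together with (3.1), gives
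$$X\le1+C\sqrt{MX}+CX^{1/3}\big(\mathbb E[\omega A^{3/2}]\big)^{2/3}.$$
Young's inequality now yields $X\le CM$.

*Proof of (b).* Put $\sigma=\delta p=\operatorname{tr}Y+\rho$, so that $\nabla\sigma=\xi+v$. Testing (4.1) with $-\sigma$ gives
$$\mathbb E[\nabla\Phi\cdot p]=\mathbb E\big[\xi\cdot(\xi+v)-\tfrac12\sigma|Y|^2\big].$$
Add to the integrand the weighted divergence of
$$(0.5\,\sigma+0.17\rho)v+0.07\rho(\sigma+\rho)p,$$
which has mean zero. All decimals here are exact. By (2.3), the new integrand is $|\xi+0.75v+0.25\sigma p+0.12\rho p|^2+\Pi$, where
$$\Pi=0.2775|v|^2+0.17\rho|Y|^2+(0.17\rho-0.235\sigma)\,v\cdot p+0.0075\sigma^2\rho+0.01\sigma\rho^2-0.0144\rho^3 .$$

Where $p\ne0$, put $z=v\cdot p/\rho$ and $y=\operatorname{tr}Y-z$. Then $|v|^2\ge\rho z^2$ and $\sigma=z+y+\rho$. The number $y$ is the trace of $Y$ on $p^\perp$, a space of dimension at most $3$. Hence $|Y|^2=z^2+y^2/3+r^2$ for some $r\geq0$. Substitution gives
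$$\Pi\ge\rho\Big[0.17r^2+0.22\big(z-\tfrac y2-\tfrac\rho{11}\big)^2+\tfrac{11}{1200}\big(y+\tfrac{3\rho}{11}\big)^2+0.0006\rho^2\Big]\ge c(\rho|Y|^2+\rho^3).$$

Thus $c\,\mathbb E\Gamma_0\le\mathbb E[\nabla\Phi\cdot p]$. By (3.4) and $\mathbb EF_1=0$, we have $\mathbb E\Gamma\le C\,\mathbb E\Gamma_0$. Therefore $\mathbb E\Gamma\le C(\mathbb E|\nabla\Phi|^2)^{1/2}(\mathbb E\Gamma)^{1/6}$, which proves (b). ∎

## 5. Regularity of minimizers

A minimizer of (1.3) is only known to satisfy $s\in H^2$, and it might vanish or be unbounded. We first show that minimizers of a regularized problem give regular pairs. Let $K_r$ be the kernel of $e^{r\Delta}$, and put
$$c_k(x)=\frac{k|x|^2}{k+|x|^2}\in C_b^\infty.$$

**Lemma 9.** *Let $a>0$, let $\mathcal T$ be an $L^1$-Lipschitz functional on probability densities, and let $u$ minimize $\mathcal E_0+a\,m_2+\mathcal T$. Suppose there is a bounded Lipschitz function $\varphi$ such that*
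$$\frac{d}{dr}\Big|_{r=0}\mathcal T((1+r\eta)u)=\mathbb E[\varphi\eta]\qquad\text{for all }\eta\in C_b^\infty\text{ with }\mathbb E\eta=0 .$$
*Then $(u,\Phi)$ is a regular pair, where $\Phi=\Phi_0-a|x|^2-\varphi$ for a suitable constant $\Phi_0$.*

*Proof.* The statement is qualitative, so constants in this proof may depend on all the data.

**Step 1: the Euler–Lagrange equation.** Vary $u$ along $(1+r\eta)u$, and choose $\Phi_0$ so that $\mathbb E\Phi=\mathcal E_0(u)$. This gives
$$\mathbb E\big[\tfrac12|Y|^2\eta+Y:\nabla^2\eta\big]=\mathbb E[\Phi\eta]\qquad\text{for all }\eta\in C_b^\infty.\tag{5.1}$$
For $\eta=c_k^j$ with $j\in\{1,2\}$, it implies
$$a\,\mathbb E[|x|^2c_k^j]\le C\,\mathbb E\big[|x|^{2j}+|Y||x|^{2j-2}\big]$$
uniformly in $k$. Taking $j=1$ and then $j=2$ shows that $\mathbb E|x|^6<\infty$. Hence $\Phi\in\mathsf H\cap L^3(u)$.

**Step 2: $Q_-\in L^3(u)$.** This is a form of Kato's inequality. Put $w=\Delta s$. For $\eta\in C_b^\infty$,
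$$\tfrac12\mathbb E[Y:\nabla^2\eta]=\int(s\nabla^2s-\nabla s\otimes\nabla s):\nabla^2\eta=\int w\,(s\Delta\eta+2\nabla s\cdot\nabla\eta).\tag{5.2}$$
The second equality holds for $s\in C_c^\infty$ by integration by parts, and it extends to $H^2$ by continuity.

Let $g\ge0$ be smooth, bounded and nonincreasing. Put
$$Q^\varepsilon=\frac{2w_\varepsilon}{s_\varepsilon},\qquad b=g(Q^\varepsilon),\qquad \tilde s=(s_\varepsilon)_\varepsilon,\qquad \eta=\frac{(s_\varepsilon b)_\varepsilon}{\tilde s}.$$
By (2.2), the functions $Q^\varepsilon,b,\eta$ belong to $C_b^\infty$, and $|\nabla^j\eta|\le C_j\varepsilon^{-j}$.

As $\varepsilon\to0$, we have $s_\varepsilon b\to s\,g(Q)$ and $s_\varepsilon\to s$ in $L^2$. The derivatives of the kernel have integral zero, so $\varepsilon^j\nabla^j(s_\varepsilon b)_\varepsilon$ and $\varepsilon^j\nabla^j\tilde s$ tend to zero in $L^2$ for $j=1,2$. By the quotient rule, along a subsequence,
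$$\eta\to g(Q),\qquad\varepsilon\nabla\eta\to0,\qquad\varepsilon^2\nabla^2\eta\to0\qquad\text{boundedly and a.e. on }\{s>0\}.$$

Replace $s$ by $\tilde s$ inside the last parenthesis of (5.2). By (2.2), the error is at most
$$C\|w\,\varepsilon^2\Delta\eta\|_2+C\|w\,\varepsilon\nabla\eta\|_2.$$
This tends to zero by dominated convergence, because $w=0$ a.e. on $\{s=0\}$. The modified integral equals
$$\int w\big(\Delta(\tilde s\eta)-\eta\Delta\tilde s\big)=\int w_\varepsilon\Delta(s_\varepsilon b)-\int w\eta\Delta\tilde s=-\frac12\int s_\varepsilon^2\,g'(Q^\varepsilon)|\nabla Q^\varepsilon|^2+\int\big(w_\varepsilon^2b-w\eta\Delta\tilde s\big).$$
On the right, the first term is nonnegative and the second tends to zero. So (5.1) gives
$$\tfrac12\mathbb E[|Y|^2g(Q)]\le\mathbb E[\Phi\,g(Q)]\le C\,\mathbb E\,g(Q),$$
where $C=\sup\Phi_+<\infty$ does not depend on $g$. Let $g(Q)$ increase to $Q_-$ and use (3.3). This yields $\mathbb EQ_-^3<\infty$.

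**Step 3: heat flow of the square root.** Put $s^r=K_r*s$ and $u^r=(s^r)^2$. Write $\mathbb E^r$ for integration against $u^r$, with all quantities evaluated at $u^r$. Jensen's inequality gives, for $j,m\ge1$,
$$u^r\Big(\frac{|\nabla^js^r|}{s^r}\Big)^m\le s^r\cdot\Big[\big(|\nabla^jK_r|^mK_r^{1-m}\big)*s\Big].$$
So every polynomial in the derivatives of $\log u^r$ is bounded in $L^1(u^r)$, locally uniformly in $r>0$. We may therefore differentiate the energy and integrate by parts. Since $\partial_r\log u^r=Q$, equations (3.5) and (3.1) give
$$-\frac{d}{dr}\mathcal E_0(u^r)=\mathbb E^r\big[|\xi|^2-\tfrac12Q|Y|^2\big]=\mathbb E^r\big[F-\tfrac d2Q_-|Y|^2\big]\ge\frac\kappa2\mathbb E^r\Gamma-C\,\mathbb E^rQ_-^3.$$

Hölder's inequality gives
$$(\Delta s^r)_-^3\le(K_r*w_-)^3\le s^r\,\big(K_r*(w_-^{3/2}s^{-1/2})\big)^2.$$
Hence $\mathbb E^rQ_-^3\le8\int w_-^3/s=\mathbb EQ_-^3<\infty$. By Lemma 5(a), $\mathcal E_0(u^r)\to\mathcal E_0(u)$ as $r\to0$. Thus
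$$\frac\kappa2\int_0^r\mathbb E^{r'}\Gamma\,dr'\le\mathcal E_0(u)-\mathcal E_0(u^r)+Cr .$$

Now $\|s^r-s\|_2\le r\|w\|_2$, so $\|u^r-u\|_1\le Cr$. Also $u^r\le K_r*u$, so $m_2(u^r)\le m_2(u)+Cr$. Comparing the minimizer $u$ with $u^r/\int u^r$ gives $\mathcal E_0(u)-\mathcal E_0(u^r)\le Cr$.

Therefore $\int\mathcal R(u^r)$ is bounded along a sequence $r\to0$. Lower semicontinuity, as in Lemma 5(b), gives $s\in H^3$ and $\mathbb E\Gamma<\infty$. Lemma 6(a) now turns (5.1) into (4.1) for $\eta\in C_b^\infty$. Lemma 6(b) extends it to $\mathsf H\cap L^3(u)$. ∎

### Proof of Theorem 4

**A regularized transport cost.** For a probability density $\mu$, put $\hat\mu=(1-k^{-2})\mu+k^{-2}K_1$. Let $\mathcal T_k(\mu,\nu)$ be the optimal transport cost from $\hat\mu$ to $\nu$ for the cost $c_k(x-y)$. It is narrowly continuous and $L^1$-Lipschitz in $\mu$, and
$$\mathcal T_k(\mu,\nu)\le W_2^2(\mu,\nu)+1/k.$$

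The cost is bounded and Lipschitz. By Kantorovich duality [V, Theorem 5.10], there is an optimal pair of bounded Lipschitz potentials. If the first potential $\psi_\mu$ is normalized by $\psi_\mu(0)=0$, the bounds depend only on $k$.

Fix an optimal plan $\pi$. Every such potential satisfies $\nabla\psi_\mu(x)=\nabla c_k(x-y)$ for $\pi$-a.e. $(x,y)$. Since $\hat\mu>0$, this determines $\psi_\mu$. By the Arzelà–Ascoli theorem, $\psi_{\mu'}\to\psi_\mu$ boundedly and pointwise as $\mu'\to\mu$ in $L^1$. Duality also gives
$$\int\psi_\mu\,(\hat\mu'-\hat\mu)\le\mathcal T_k(\mu',\nu)-\mathcal T_k(\mu,\nu)\le\int\psi_{\mu'}(\hat\mu'-\hat\mu).$$
So $\mathcal T_k(\cdot,\nu)$ has first variation $\varphi=(1-k^{-2})\psi_\mu$ in the sense of Lemma 9. Since $|\nabla c_k|^2\le4c_k$,
$$\int|\nabla\varphi|^2\mu\le\int|\nabla\psi_\mu|^2\hat\mu\le4\mathcal T_k(\mu,\nu).\tag{5.3}$$

**Approximation of the given minimizer $u$.** Put $a_k=\lambda^3+1/k$. By the direct method, the functional
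$$\mathcal G_k(\mu)=\mathcal E_0(\mu)+a_km_2(\mu)+\frac1{2\tau}\mathcal T_k(\mu,\nu)+\mathcal T_k(\mu,u)$$
has a minimizer $u_k$. If $\mathcal G$ denotes the functional (1.3), then $\limsup\mathcal G_k(u_k)\le\limsup\mathcal G_k(u)\le\mathcal G(u)$.

In particular, $\mathcal T_k(u_k,\nu)$ is bounded. The corresponding optimal plans give mass $O(R^{-2}+k^{-1})$ to $\{|x-y|>R\}$, so the sequence $(u_k)$ is tight.

Let $\mu$ be a narrow limit point. Since $c_k\uparrow|\cdot|^2$, lower semicontinuity gives $\mathcal G(\mu)+W_2^2(\mu,u)\le\mathcal G(u)$. Hence $\mu=u$. Each of the four terms of $\mathcal G_k(u_k)$ obeys a lower semicontinuity bound, and their sum converges. So they converge separately, to $\mathcal E_0(u)$, $\lambda^3m_2(u)$, $W_2^2(u,\nu)/(2\tau)$ and $0$.

By Lemma 9 and (5.3), there are regular pairs $(u_k,\Phi_k)$ with
$$\|\nabla\Phi_k\|_{L^2(u_k)}\le2a_km_2(u_k)^{1/2}+\tau^{-1}\mathcal T_k(u_k,\nu)^{1/2}+2\mathcal T_k(u_k,u)^{1/2}\longrightarrow S .$$
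Apply Proposition 8 to these pairs and their translates, and pass to the limit with Lemma 5(b). ∎

## 6. Convergence of the scheme

Put $e_n=\mathcal E_\lambda(u^n)$ and $D_n=W_2(u^n,u^{n-1})/\tau$. Minimality and the Cauchy–Schwarz inequality give
$$e_n+\frac\tau2D_n^2\le e_{n-1},\qquad W_2^2(u^n,u^j)\le2(n-j)\tau\,e_j\quad(j< n).\tag{6.1}$$

In every dimension, $\mathcal N[u,\varphi]$ is the derivative of $\mathcal E_\lambda$ when $u$ is pushed forward along the flow of $\nabla\varphi$ [MR, §3.3]. By the argument of [JKO], a minimizer $u$ of (1.3) therefore satisfies
$$\tau\mathcal N[u,\varphi]=\int\nabla\varphi(x)\cdot(y-x)\,d\pi,$$
where $\pi$ is an optimal plan from $u$ to $\nu$. Hence, for $\varphi\in C_c^\infty(\mathbb R^d)$,
$$\Big|\int\varphi\,d(u-\nu)+\tau\mathcal N[u,\varphi]\Big|\le\tfrac12\|\nabla^2\varphi\|_\infty W_2^2(u,\nu),\tag{6.2}$$
$$|\mathcal N[u,\varphi]|\le\tau^{-1}W_2(u,\nu)\,\|\nabla\varphi\|_{L^2(u)}.\tag{6.3}$$

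### Proof of Theorem 1

**Compactness.** By (6.1), $e_n\le e_0$ and $\sum_n\tau D_n^2\le2e_0$. The second moments are bounded on bounded time intervals. The refined Arzelà–Ascoli theorem [AGS, Proposition 3.3.1] gives a subsequence with $u_\tau(t)\to u(t)$ narrowly for every $t$. The limit is $\frac12$-Hölder continuous in $W_2$, and $u(0)=u_0$.

By Lemma 5(b), $\sqrt{u_\tau(t)}\to\sqrt{u(t)}$ in $L^2$, so $u_\tau(t)\to u(t)$ in $L^1$. The bound $\mathcal E_\lambda(u(t))\le e_0$ and (2.1) give the regularity required of a weak solution.

Summing Theorem 4(a) over the time steps bounds
$$\int_0^t\!\!\int\langle x-a\rangle^{-3}\mathcal R(u_\tau)$$
uniformly in $a$ and in $\tau\le1$. Lemma 5(b) and Fatou's lemma give the second assertion in (1.4). Interpolating between $L^2$ and $H^3$ on balls gives $\sqrt{u_\tau}\to\sqrt u$ in $L^2_{\rm loc}([0,\infty);H^2_{\rm loc})$.

**The equation.** Along a further subsequence, the convergence holds in $H^2_{\rm loc}$ for a.e. $t$. By Lemma 5(a), $\ell_\tau(t)\to\ell(t)$ in $L^2_{\rm loc}$ for a.e. $t$.

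Given a space-time test function $\varphi$, apply (6.2) to $u^n$ and $\varphi(n\tau,\cdot)$, and sum by parts in $n$. The total error is $O(\sum_n\tau^2D_n^2)=O(\tau)$. Since the energy is bounded, dominated convergence gives (1.2).

**The energy inequality.** For $t=(n-1)\tau+r$ with $0<r\le\tau$, let $\tilde u_\tau(t)$ minimize (1.3) with step $r$ and $\nu=u^{n-1}$. Put $\tilde D_\tau(t)=W_2(\tilde u_\tau(t),u^{n-1})/r$ and $D_\tau(t)=D_n$. De Giorgi's interpolation estimate [AGS, Theorem 3.1.4] states that
$$e_n+\frac12\int_0^{n\tau}\big(D_\tau^2+\tilde D_\tau^2\big)\le e_0.\tag{6.4}$$
Moreover, $u$ is absolutely continuous and $\int_0^t|u'|^2\le\liminf\int_0^tD_\tau^2$ [AGS, Corollary 3.3.4].

The densities $\tilde u_\tau(t)$ have energy at most $e_0$ and lie within distance $O(\sqrt\tau)$ of $u_\tau(t)$. Suppose $\tilde D(t):=\liminf\tilde D_\tau(t)$ is finite, and pass to a subsequence attaining it. Theorem 4(a) and Lemma 5 allow passage to the limit in (6.3), so
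$$|\mathcal N[u(t),\varphi]|\le\tilde D(t)\,\|\nabla\varphi\|_{L^2(u(t))}.$$

By [AGS, Theorem 8.3.1], $u$ solves a continuity equation whose velocity $\mathbf v_t$ has norm $|u'|(t)$ and lies in the $L^2(u(t))$-closure of gradients of test functions. By (1.2), $\int\mathbf v_t\cdot\nabla\varphi\,u(t)=-\mathcal N[u(t),\varphi]$ for a.e. $t$. Hence $|u'|\le\tilde D$ a.e. Fatou's lemma and lower semicontinuity in (6.4) give the first assertion in (1.4). ∎

### Proof of Theorem 2

Let $\tau\le1$. Constants now depend on $d$, $\lambda$ and $m_2(u_0)$.

As in [MR, §3.6], we have $W_2^2(K_r*u_0,u_0)\le Cr$ and $\mathcal E_0(K_r*u_0)\le Cr^{-2}$. The second bound follows from Jensen's inequality for the convex functional $\int(|\nabla^2f|^2/f+|\nabla f|^4/f^3)$, and it holds for any probability measure $u_0$. Using $K_r*u_0$ with $r=\tau^{1/3}$ as a competitor in the first step gives
$$e_1+\frac\tau2D_1^2\le C\tau^{-2/3}.$$
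By (6.1), every step therefore has length at most $C\tau^{1/6}$.

Let $n_*\le\infty$ be the first index with $W_2(u^n,u_0)>1$. For $1\le n\le n_*$ we have $m_2(u^n)\le C$. Hölder's inequality gives $\mathcal E_0\le C(\int\mathcal R)^{2/3}$, so Theorem 4(b) yields $e_n\le C(1+D_n^{4/5})$. By (6.1), there are $E,c>0$ such that, for $2\le n\le n_*$,
$$e_n>E\quad\Longrightarrow\quad e_n+c\tau e_n^{5/2}\le e_{n-1}.$$

Put $b_n=\Lambda(n\tau)^{-2/3}$. For $\Lambda$ large we have $e_1\le b_1$, and
$$b_n+c\tau b_n^{5/2}=b_n\big(1+c\Lambda^{3/2}/n\big)\ge b_{n-1}\qquad(n\ge2).$$
By induction, $e_n\le\max(E,b_n)$. Summing the distance bound in (6.1) over dyadic blocks of indices, we obtain, for $1\le n\le n_*$,
$$e_n\le C\big(1+(n\tau)^{-2/3}\big),\qquad W_2(u^n,u_0)\le C\big((n\tau)^{1/6}+(n\tau)^{1/2}\big).\tag{6.5}$$

The second bound forces $n_*\tau\ge c$. Since $e_n$ is nonincreasing, the first bound then holds for all $n$, with a larger constant. The dyadic summation extends the second bound to all $n$ as well.

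Let $t'<t$ lie in a bounded interval. Use (6.1) if $t-t'\le t'$, and use (6.5) with the triangle inequality otherwise. This gives
$$\limsup_{\tau\to0}W_2(u_\tau(t),u_\tau(t'))\le C|t-t'|^{1/6},$$
with $C$ depending also on the interval. So a subsequence converges narrowly at every $t\ge0$ to a locally $\frac16$-Hölder curve starting from $u_0$.

On compact subintervals of $(0,\infty)$, the energy and $\sum\tau D_n^2$ are bounded. By Theorem 4(b), so is $\iint\mathcal R(u_\tau)$, now without a spatial weight. The first two parts of the proof of Theorem 1 apply on these intervals, with interpolation on all of $\mathbb R^d$. ∎

## 7. Failure of the entropy estimate

*Proof of Proposition 3.* We use the phase transition of capacity-achieving codes, which is well known in information theory; see [MGS].

Let $Z$ be a standard Gaussian vector in $\mathbb R^d$. By Shannon's coding theorem for the Gaussian channel [CT, Chapter 9], there are finite sets $\mathcal C_d\subset\{|x|^2\le d\}$ with two properties:

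- $d^{-1}\log|\mathcal C_d|\to\frac12\log2$;
- if $X$ is uniform on $\mathcal C_d$ and independent of $Z$, then $X$ can be recovered from $X+Z$ with error probability tending to zero.

Let $\mu_t$ be the density of $X+\sqrt t\,Z$, and put
$$f_d(t)=-\frac2d\int\mu_t\log\mu_t-\log(2\pi e)=\log t+\frac2d\,I(X;X+\sqrt tZ),$$
where $I$ denotes mutual information. Fano's inequality and the data processing inequality give $f_d(t)\to\log(2t)$ for $0<t\le1$. Gaussians maximize entropy for a given second moment, so $f_d(t)\le\log(1+t)$ for all $t$. Therefore
$$\limsup_{d\to\infty}\big[f_d(1.1)-3f_d(1)+3f_d(0.9)-f_d(0.8)\big]\le\log\frac{2.1\cdot1.8^3}{2^3\cdot1.6}=\log\frac{12.2472}{12.8}<0 .$$

So for every large $d$ there is $t\in(0.8,1.1)$ with $f_d'''(t)<0$. By de Bruijn's identity, $d\cdot f_d'(t)$ is the Fisher information of $\mu_t$. Its second derivative is $\mathcal K(\mu_t)$ [ZFGW, Lemma 4]. Hence $\mathcal K(\mu_t)<0$. ∎
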